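# Learning conjunctive queries of bounded treewidth from membership queries alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten Cate and Dalmau proved that c-acyclic conjunctive queries can be learned exactly in polynomial time from membership queries, and that they have unique characterizations of polynomial size. These queries have incidence treewidth at most one. We prove that queries of any fixed treewidth can be learned in polynomial time from membership queries if the learner is given an upper bound on the size of the target. Without a size bound, we learn all queries of incidence treewidth two and all chordal queries of bounded treewidth, which include the α-acyclic queries. Each result gives polynomial-time unique characterizations and frontiers within the class. We also show that the size bound is necessary from treewidth three on, and that a size bound alone is not enough.

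## 1. Introduction

### Setting

As in [CD], we fix a schema, of maximum arity ρ, and a query arity r. Structures are finite and carry an r-tuple of distinguished elements, which homomorphisms must preserve. The other elements are called *inner*. The size |A| is the number of elements plus the number of facts.

We identify a conjunctive query (CQ) q with its canonical structure. A structure A is a *positive example* for q if q → A, and a *negative example* otherwise. A *membership query* asks whether a given structure is positive for the hidden target q. The learner must halt with a query equivalent to q. A set of labelled examples *uniquely characterizes* q within a class if q fits the labels and every query in the class that fits them is equivalent to q.

The *incidence graph* I(q) joins each fact to the inner elements that occur in it. The *width* of q is the treewidth of I(q). The *Gaifman graph* Γ(q) joins two distinct inner elements if they occur in a common fact. We consider two families of classes:

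- W_k consists of the queries of width at most k.
- Ch_k consists of the queries whose Gaifman graph is chordal and has cliques of size at most k+1.

Over a fixed schema, bounded width is equivalent to bounded treewidth of Γ(q), and it follows from bounded hypertree width. Every c-acyclic query lies in W_1. Every c-acyclic query and every α-acyclic query lies in Ch_{ρ−1}.

### Previous results

Ten Cate and Dalmau [CD] learn c-acyclic queries in polynomial time from membership queries. Using restricted dualities [NO], they also show that classes of bounded expansion, such as W_k, are learnable, but they obtain no elementary bound for these. They leave open the possibility of larger classes that are learnable in polynomial time.

Funk, Jung and Lutz [FJL22] extended polynomial-time learning from membership queries to tree-shaped queries under ontologies. The known polynomial-time results for queries that are not c-acyclic use a second source of information:

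- All CQs are learnable from membership and equivalence queries [CDK, CD].
- So are chordal symmetry-free CQs under EL^r-ontologies [FJL21].
- All CQs are PAC learnable from random examples and membership queries [CFJL].

To my knowledge, the c-acyclic theorem has remained the best result for CQs with membership queries alone.

### New results

**Theorem 1.** For every k there is a deterministic algorithm that, given N, learns every query of width at most k and size at most N from membership queries, in time polynomial in N.

**Theorem 2.** The following classes are learnable from membership queries in deterministic polynomial time, with no size bound given:

- (a) W_2;
- (b) Ch_k for every fixed k, and hence the α-acyclic queries.

Theorem 2 uses exactly the model of [CD], and each part strictly extends their theorem.

**Theorem 3.** Consider Boolean queries over one binary relation, and let C_n be the directed n-cycle. Let m, t ≥ 2.

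- (a) Every unique characterization of C_{2m} within W_3 contains an example with at least 2^m elements.
- (b) Every unique characterization of C_3 within the queries of size at most 5t² has at least 2^{t/2} elements in total.

The transcript of a deterministic learner uniquely characterizes its target. So Theorem 3 also bounds learning time from below, and we obtain the following picture.

| Class | No size bound | Size bound N given |
|---|---|---|
| c-acyclic | polynomial [CD] | polynomial [CD] |
| α-acyclic, Ch_k, W_2 | **polynomial** | **polynomial** |
| W_k, k ≥ 3 | **at least exponential** | **polynomial** |
| all CQs | not learnable [CD] | **at least 2^{Ω(√N)}** |

A *frontier* for q within a class is a finite set of structures strictly below q in the homomorphism order, such that every member of the class strictly below q maps to one of them.

**Corollary 4.** For q in a class from Theorem 2, a unique characterization and a frontier within that class can be computed in polynomial time. For the class in Theorem 1 the same holds in time polynomial in N.

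*Proof.* Queries of bounded width can be evaluated in polynomial time. So we can simulate the learner on target q and record its transcript, which is a unique characterization. A member of the class strictly below q fits all positive examples, so it maps to a negative example D, and hence to q × D. These products form a frontier. ∎

The exponent in Theorem 1 comes from counting logical types and grows very quickly with k. I make no attempt to optimize it.

## 2. Sections and test families

A structure *over* A is a structure B with a homomorphism h: B → A. We call h(x) the *position* of x. A *lift* of a set S of elements of A is a map ζ: S → B with hζ = id. A *section* is a lift of all of A that is a homomorphism. We use the same terms for simple graphs.

A *test family* for A and a class 𝒞 is a finite set of section-free structures over A with the following property. If B ∈ 𝒞 is section-free over A, and h is injective on the distinguished elements, then B maps to a member of the family.

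The next lemma adapts the minimization loop of [CD].

**Lemma 5.** If test families for 𝒞 can be computed for all A in time polynomial in |A| (and N), then 𝒞 can be learned in time polynomial in |q| (and N).

*Proof.* Query the structure with all facts on {0,…,r}, with every choice of distinguished tuple. Keep a positive choice with the most distinct entries. Its tuple has the same equality pattern as that of q. All later hypotheses are positive and map to this structure, so they have that pattern too.

To *minimize* a positive example, delete facts as long as it stays positive, and then delete isolated inner elements. Every homomorphism from q to the result A is onto, on both elements and facts. In particular |A| ≤ |q|.

Given a minimized A, query all members of a test family for A. If all are negative, then any homomorphism q → A has a section. So A is equivalent to q, and we output it.

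Otherwise minimize a positive member F, obtaining A′. The projection A′ → A is onto on elements and facts, because its composition with q → A′ is. It is not injective, since its inverse would be a section of F. So A′ has more elements than A. We continue with A′, and stop after at most |q| rounds. ∎

### A template for test structures

We build structures over A as follows. They contain the distinguished elements of A, one extra inner element a* over each distinguished a, and a set of *labels* over each inner element of A.

A *candidate* over a fact R(a_1,…,a_m) of A is an expression R(y_1,…,y_m) with each y_i over a_i. It is *degenerate* if it contains some a*, or two different entries with the same position. All degenerate candidates are made facts. No section can use them. It remains to specify the labels and the nondegenerate candidates that are *admitted* as facts.

For B over A, let B° be the set of inner elements with inner positions. To map B to such a structure, we assign labels to B° and send every other inner element b to h(b)*.

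### Reduction to graphs

A *bound* for a graph G and a graph class ℋ is a section-free graph F over G such that every section-free H ∈ ℋ over G has a position-preserving homomorphism to F.

Let F′ be section-free over an induced subgraph G′ of G. Its *extension to G* adds one vertex over each vertex outside G′, and all edges at the new vertices that lie over edges of G. The extension is section-free. A graph over G maps to it whenever its part over G′ maps to F′.

**Lemma 6.** Let ℋ be a subgraph-closed class of graphs of treewidth at most k. From bounds for ℋ and the components of I(A), one can compute in polynomial time a test family for A and {B : I(B) ∈ ℋ}.

*Proof.* Extend each bound to G = I(A). For each resulting graph F, define a structure by the template. Its labels are the pairs (y,i), where y ∈ F lies over an inner element and 1 ≤ i ≤ ρ(k+1). Admit a candidate over a fact f if some vertex of F over f is adjacent to the first coordinates of all labels in the candidate. A section of this structure would give a section of F, so there is none.

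Let B be as in the definition of a test family. Let H be the subgraph of I(B) induced by B° and by those facts whose inner elements have pairwise distinct inner positions. Then H is a graph over G. A section of H, together with the inverse of h on distinguished elements, would be a section of B. So H is section-free over some component of G, and has a position-preserving homomorphism g to the corresponding F.

The graph Γ(B) has treewidth less than ρ(k+1), so it has a proper colouring χ with ρ(k+1) colours. Give b ∈ B° the label (g(b),χ(b)). Facts in H go to admitted candidates. All other facts go to degenerate candidates. ∎

## 3. Proof of Theorem 1

By Lemmas 5 and 6 it suffices to prove the following.

**Proposition 7.** Fix k. Given a connected graph G and a number N, one can compute, in time polynomial in |G| and N, a bound for G and the graphs of treewidth at most k with at most N vertices.

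We will encode each section-free H as a tree of logarithmic height over an alphabet that does not depend on G. One fixed sentence of monadic second-order logic (MSO) will certify that there is no section. All these trees can then be merged into a few trees of polynomial size that satisfy the same sentence.

### 3.1 Universal trees

Trees here are rooted, unordered and labelled. A *tree map* preserves the root, the child relation and the labels. The *M-fold blow-up* of a tree recursively replaces every child subtree by M copies.

**Lemma 8.** Fix a finite alphabet and an MSO sentence φ. Given d, one can compute in time 2^{O(d)} a list of trees satisfying φ with the following property. Every tree of height at most d, all of whose blow-ups satisfy φ, has a tree map to a member of the list.

*Proof.* Consider the finitely many MSO types of the quantifier rank of φ. By the standard composition theorem (see [EGT]), there is an M such that the type of a tree is determined by its root label and the number of child subtrees of each type, counted up to M.

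The *signature* of a tree is the pair (γ,Q), where γ is its root label and Q is the set of types of the M-fold blow-ups of its child subtrees. A signature s determines the type δ(s) of the M-fold blow-up of the whole tree. Here δ is a fixed finite table. The set S_d of signatures of trees of height at most d is given by

S_{−1} = ∅,  S_d = {(γ,Q) : Q ⊆ δ(S_{d−1})}.

For s = (γ,Q) ∈ S_d, let U_d(s) have root label γ and, as child subtrees, M copies of U_{d−1}(s′) for each s′ ∈ S_{d−1} with δ(s′) ∈ Q. By induction on d, the tree U_d(s) has type δ(s), and every tree of height at most d and signature s maps to it. Its branching is bounded by a constant. Output those U_d(s) for which δ(s) contains φ. ∎

### 3.2 Cutting G into pieces

An *elimination tree* of G is a rooted tree on V(G) such that every edge of G joins an ancestor to a descendant. Let G_v be the set of descendants of v, including v. Let σ_v be the set of neighbours of G_v outside G_v. The *width* of the tree is max |σ_v|. We use two standard facts, for fixed k.

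- A connected graph of treewidth at most k has an elimination tree of width at most k in which every G_v is connected. It can be computed in polynomial time from an optimal elimination ordering [B96].
- A graph of treewidth at most k with at most N vertices has a tree decomposition of width at most 3k+2 and depth O(log N) [B88]. Placing each vertex at its highest bag gives an elimination tree of width at most 3k+2 and height O(log N).

Put w = 3k+2.

Suppose that G has treewidth greater than k. By deleting vertices one at a time and passing to a component, we find a connected induced subgraph G′ of treewidth exactly k+1. Sections are injective, so every graph of treewidth at most k over G′ is section-free. Hence a bound for G′ extends to a bound for G.

We may therefore assume that G has an elimination tree of width at most w in which all G_v are connected. If c is a child of v, then v ∈ σ_c ⊆ σ_v ∪ {v}. In particular, σ_c determines v.

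A *group* consists of all non-root vertices with a given set σ_c. Its members are siblings. Number them 1, 2, …, and call those numbered above w+1 *detached*. For detached c, write c° for member number 2 of its group.

The root and the detached vertices are called *heads*. Cutting the tree edge above every detached vertex partitions V(G) into *pieces*, each with one head. Let P_v be the intersection of G_v with the piece containing v.

For u ∈ σ_v we define a neighbour ν(u,v) of u. If u is adjacent to v, put ν(u,v) = v. Otherwise choose a child c of v that has number 1 and satisfies u ∈ σ_c, and put ν(u,v) = ν(u,c). Thus ν(u,v) is reached from v by descending through children numbered 1, and it lies in P_v.

An *upper neighbour* of a vertex is a neighbour that is one of its ancestors. The existence of ν gives:

**(1)** σ_v is the set of vertices outside P_v that are upper neighbours of vertices of P_v.

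For a non-head c with parent v, the *link* of c is the edge from v to ν(v,c). By induction, the links of the members of P_v∖{v} form a spanning tree of G[P_v]. So every piece P has a spanning tree T_P, which we root at its head. Its degrees are at most (w+1)2^w + w.

Call the link of c *marked* if c has number at least 2. A marked link is the only edge of T_P leaving P_c. Indeed, the descent that defines the link of a proper ancestor of c never enters c.

For a ∈ P, consider the path in T_P from a to the head. If it contains a marked link, let λ(a) be the vertex whose link is the first marked one. By the previous paragraph, λ(a) is the lowest non-head c ∈ P with number at least 2 and a ∈ P_c. Hence:

**(2)** If c is detached and u ∈ σ_c, then λ(ν(u,c°)) = c°.

Give each a ∈ P a numbered list of *child ports*, leading to its children in T_P. Give it a separate list of *upper ports*, leading to its upper neighbours. An upper port is *internal* if it leads into P. Otherwise it is *external*. It then leads into σ_c, where c is the head of P, and its *index* is the place of its endpoint in σ_c, ordered by depth.

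The *profile* of a records:

- whether a is a head, and whether it is the root;
- its port names, and which child ports are marked links;
- which upper ports are external, and their indices.

The number of possible profiles depends only on w.

### 3.3 Codes and the sentence φ

A *code* is a rooted tree with the following additional data.

- Each vertex x has a list β_x consisting of x and at most w proper ancestors, ordered by depth. These ancestors all belong to the list of the parent of x.
- There is a graph on the same vertices. Each of its edges joins some x to another entry of β_x.
- Each vertex has a profile.
- Each ordered pair of adjacent vertices has a set of *tags*. The possible tags are the port names and the symbols (entry,J) and (probe,J) for J ⊆ {0,…,w}.

Write Y(x,J) for the set of entries of β_x whose places belong to J.

A code is a tree over a fixed finite alphabet. The label of x gives its profile, says which entries of the parent's list are kept and which are adjacent to x, and gives the tags of those edges in both directions. Tree maps therefore preserve all the data.

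A *copy* in a code is a vertex set Z together with a choice, for each z ∈ Z and each port i in its profile, of a neighbour f(z,i) such that the pair (z,f(z,i)) has tag i. We require that:

- the child ports form an out-tree on Z, whose root has the profile of a head;
- internal upper ports lead into Z;
- external ports with the same index lead to the same vertex.

The *boundary* of the copy is the set of endpoints of its external ports.

Suppose that the path from z ∈ Z to the root of the out-tree contains a marked arc. Let Z′ be the branch below the first such arc. Define Σ(z) to be the set of endpoints of those upper ports of Z′ that are external or lead outside Z′. If there is no marked arc, Σ(z) is undefined.

The following is immediate from (1).

**(3)** Let P be a piece with head c. Let ζ map P ∪ σ_c into a code. Suppose that ζ is injective on P, preserves profiles on P, and sends each port of a vertex of P to a pair carrying that port's tag. Then ζ defines a copy with boundary ζ(σ_c). For a ∈ P, the set Σ(ζ(a)) is defined exactly when λ(a) is, and it equals ζ(σ_{λ(a)}).

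A copy is *active* if one of the following holds:

- the profile of its root says "root";
- it has an external port from some z to some x such that, for some J, the pair (x,z) has tag (entry,J) and Y(x,J) is the boundary.

A *child walk* is a nonempty walk each of whose steps carries the tag of a child port. Let φ say that the tree is a code with the following two properties.

**(I)** No child walk is closed. Two child walks that leave the same vertex by different child ports do not end at the same vertex.

**(II)** Every active copy has an upper port from some z to some x such that, for some J, the pair (x,z) has tag (probe,J), and Σ(z) is defined and equals Y(x,J).

This is an MSO sentence depending only on w. The relation "y is entry j of β_x" is definable by following the path from x upwards. An edge is determined by its lower end and a place in a list, so each function f(·,i) can be represented by boundedly many vertex sets. The remaining conditions use only reachability and first-order quantification.

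### 3.4 Encoding a section-free graph

A *state* is a pair (a,π), where a ∈ V(G) and π is a partial map from subsets of {0,…,w} to detached vertices c with a ∈ σ_c. There are polynomially many states. For a neighbour b of a, let tag(a,π;b) consist of:

- the names of the ports of a that lead to b;
- all (entry,J) with b = ν(a,π(J));
- all (probe,J) with b = ν(a,π(J)°).

Let H be a nonempty section-free graph over G, of treewidth at most k and with at most N vertices. A set Y ⊆ V(H) is *blocked at c* if it is the image of a lift of σ_c that cannot be extended to a lift of G_c ∪ σ_c preserving all edges that meet G_c. The empty set is blocked at the root.

Choose an elimination tree of H of width at most w and height O(log N). Let β_x consist of x and the outside neighbours of its subtree. Whenever Y(x,J) contains x and is blocked at some detached vertex, let π_x(J) be one such vertex. Leave π_x(J) undefined otherwise.

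Give x the profile of h(x), and give an adjacent pair (x,z) the tags tag(h(x),π_x;h(z)). This defines a code t(H).

**Lemma 9.** Every blow-up of t(H) satisfies φ.

*Proof.* A blow-up is a code. Let H′ be its graph and p: H′ → H the projection. Each vertex of H′ inherits its position and state through p, and p preserves lists entry by entry.

Property (I) holds because h sends child walks to downward paths in the trees T_P.

For (II), take an active copy Z. Its root lies over the head c of a piece P. Following child ports shows that h maps Z bijectively onto P. The inverse map and the external ports give a lift ζ of P ∪ σ_c as in (3). This lift preserves every edge whose lower end lies in P.

We claim that pζ(σ_c) is blocked at c. This is clear if c is the root. Otherwise the entry tag says that some h(z) ∈ P equals ν(h(x),π_x(J)). That vertex lies in the piece headed by π_x(J). So π_x(J) = c, and the claim follows from the definition of π_x.

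The set G_c is the disjoint union of P and the sets G_e, where e ranges over the detached children of vertices of P. For some such e, the set pζ(σ_e) is blocked at e. Otherwise the extensions over all the G_e, together with pζ, would contradict the claim.

Put Y = ζ(σ_e). Let d range over the w+1 members of the group of e that are not detached. The sets ζ(P_d) are connected, pairwise disjoint and disjoint from Y. By (1), each is adjacent to every vertex of Y. So any two vertices of Y are joined by w+1 internally disjoint paths in H′.

Let x be a deepest vertex of Y in the code, and let y ∈ Y∖{x}. Every path from x to y leaves the subtree of x through a vertex of β_x∖{x}. There are at most w such vertices, so y must be one of them. Thus Y = Y(x,J) for some J.

It follows that π_x(J) is defined and belongs to the group of e. Put z = ζ(ν(h(x),e°)). An upper port of z leads to x, and (x,z) has tag (probe,J). By (2) and (3), Σ(z) = ζ(σ_{e°}) = Y. ∎

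### 3.5 The bound

Apply Lemma 8 to φ, with d = O(log N) the height bound above. For each code U in the list, form the following graph over G.

- Its vertices are the triples (x,a,π), where x ∈ U has the same profile as a and (a,π) is a state. The position of this vertex is a.
- Vertices (x,a,π) and (z,b,π′) are adjacent if ab is an edge of G, xz is an edge of the graph of U, and the tag sets of (x,z) and (z,x) are tag(a,π;b) and tag(b,π′;a), respectively.

Let F be the disjoint union of these graphs. It can be computed in polynomial time.

For H as above, Lemmas 8 and 9 give a tree map g from t(H) to some U. Then x ↦ (g(x),h(x),π_x) is a position-preserving homomorphism from H to F.

It remains to show that F is section-free. Suppose that a ↦ (x_a,a,π_a) is a section. Since G is connected, it uses a single code U. By (I), the map a ↦ x_a is injective on each piece. By (3), each piece therefore defines a copy in U. The copy of the root piece is active. Among the pieces with active copies, choose a piece P with deepest head.

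By (II), there are a ∈ P, an upper neighbour u of a, and a set J with

(probe,J) ∈ tag(u,π_u;a) and Y(x_u,J) = Σ(x_a).

Put c = π_u(J). Then a = ν(u,c°), so c° ∈ P, and c is a detached child of a vertex of P. By (2) and (3),

Y(x_u,J) = {x_v : v ∈ σ_c}.

This is the boundary of the copy of the piece headed by c. Let b = ν(u,c). That copy has an external port from x_b to x_u, and the pair (x_u,x_b) has tag (entry,J). So it is active, contrary to the choice of P.

This proves Proposition 7 and Theorem 1. ∎

## 4. Proof of Theorem 2(a)

By Lemmas 5 and 6, it suffices to compute in polynomial time a bound for a connected graph G and the class of all graphs of treewidth at most two. For the related problem of bounding such graphs of a given odd girth, polynomial constructions are known [BFN].

### 4.1 A colouring lemma

In an ordered graph, the *predecessors* of a vertex are its earlier neighbours. For distinct κ,κ′ ∈ (ℤ/L)^k, write κ ⇒ κ′ if, in the first coordinate where they differ, κ exceeds κ′ by 1.

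This relation has no closed walk of length between 1 and L−1. To see this, consider the first coordinate that is not constant along the walk. Each step changes it by 0 or −1.

The next lemma uses the standard breadth-first layering of chordal graphs, as in [DMW].

**Lemma 10.** Let L ≥ 2. Suppose that the predecessors of every vertex form a clique of size at most k. Then there is a colouring κ with values in (ℤ/L)^k such that κ(x) ⇒ κ(y) for every predecessor y of x.

*Proof.* Put d(x) = 0 if x has no predecessors. Otherwise let d(x) be one more than the least value of d on its predecessors. Since the predecessors form a clique, induction gives d(x) − d(y) ∈ {0,1} for every predecessor y.

Use d mod L as the first coordinate, and delete the edges on which d changes. The remaining predecessors of each vertex form a clique of size at most k−1. Recurse. ∎

### 4.2 Reduction to 2-connected graphs

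This step is a version of the pointer construction in [CD]. For a single vertex, the empty graph is a bound. For a single edge, take one isolated vertex over each end.

Suppose that G is connected, has an edge, and has a bound F_D for each block D. Let F be the disjoint union of the F_D, together with all edges that join different F_D and lie over edges of G.

A section of F assigns to each vertex of G a block containing it. Some block is assigned to all of its vertices. Otherwise we could move from a block to one of its vertices that is assigned elsewhere, then to the block assigned to that vertex, and so on forever, without backtracking in the block–vertex incidence tree. So a section of F would contain a section of some F_D, and F is section-free.

Now let H be section-free over G, of treewidth at most two. Root the block–vertex tree at a vertex of G. For x ∈ H, choose if possible a child block D(x) of h(x) such that x lies in no section over the union of D(x) and the blocks below it. This is always possible when h(x) is the root. When it is impossible, let D(x) be the parent block of h(x).

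The subgraph induced by {x : D(x) = D} is section-free over D. In a section, every vertex but the top one would extend over all its child blocks, contradicting the choice made at the top vertex. So this subgraph maps to F_D. These maps combine to a map H → F.

From now on G is 2-connected and has n ≥ 3 vertices. After two vertices of G are deleted, every remaining component is adjacent to both.

### 4.3 Ears

Let H be section-free over G, of treewidth at most two. Complete H to an ordered 2-tree Ĥ that begins with two extra vertices, so that every vertex of H has exactly two predecessors, and these are adjacent. Give the extra vertices arbitrary positions. Colour Ĥ by Lemma 10 with L = n²+1.

The *chain* of x ∈ H is the following sequence of edges of Ĥ. It starts with the pair of predecessors of x. Each pair is followed by the pair of predecessors of its later end, until the two extra vertices are reached. Let V_f be the set of vertices whose chain contains f. All vertices of V_f are later than both ends of f. Induction along the order shows that every neighbour of V_f outside V_f is an end of f.

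An *ear on e* consists of:

- an edge e of Ĥ whose ends have distinct positions;
- a component C of G − h(e);
- a lift ζ of C ∪ h(e) that sends h(e) onto e, sends C into V_e, and sends the edges meeting C to edges of H.

The ear *covers* the vertices of ζ(C). A vertex is *covered* if some ear covers it.

**(4)** Suppose that an ear on e covers x, and that f equals or precedes e in the chain of x. Then f ⊆ ζ(C) ∪ e. If f ≠ e, the ear covers the later end of f.

Indeed, 2-connectivity gives two paths through C from h(x) to the two vertices of h(e), meeting only in h(x). Their lifts start in V_f and end outside V_f, so they use both ends of f. If f ≠ e, the later end of f is later than both ends of e.

The *base* of a covered vertex x is the last edge in its chain that carries an ear covering x. Its *owner* o(x) is the later end of its base. For uncovered x ∈ H, put o(x) = x. By (4), at most n−2 predecessor steps lead from x to o(x).

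**Lemma 11.** Owners are uncovered.

*Proof.* Let (e,C,ζ) be an ear covering x on its base e, with later end y. Suppose that an ear (e′,C′,ζ′) covers y. Then e′ comes after e in the chain of x. By (4), e ⊆ ζ′(C′) ∪ e′, so ζ and ζ′ agree on h(e).

Suppose first that C avoids h(e′). Since C is adjacent to h(y) ∈ C′, we have C ⊆ C′. Replacing ζ′ by ζ on C gives an ear on e′ that covers x. This contradicts the choice of e.

So C meets h(e′). Put O = V(G)∖C′. If O consists only of the two vertices of h(e′) and these are nonadjacent, then ζ′ is a section, which is impossible. Otherwise G[O] is connected, and it stays connected when either vertex of h(e′) is removed.

The set h(e) meets O in at most one vertex, and such a vertex lies in h(e′). Thus O∖h(e) is connected and meets C, so it is contained in C. Now ζ on C and ζ′ elsewhere form a section, again a contradiction. ∎

**Lemma 12.** For every edge xy of H, one of the following holds:

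- (a) x is a predecessor of o(y);
- (b) o(y) = o(x), and if both x and y are covered, they have the same base;
- (c) y is a predecessor of o(x), and if x is covered, its base is {y,o(x)}.

*Proof.* Suppose first that x is uncovered. If y is earlier than x, then (c) holds. If y is later and uncovered, then (a) holds. If y is later and covered, then x belongs to the base of y by (4), giving (a) or (b).

Now let x be covered, with base e. If y ∈ e, then (b) or (c) holds. Otherwise y ∈ V_e. If y is uncovered, then by (4) it is not a predecessor of x, so (a) holds. If y is covered with base e, then (b) holds.

Finally, let y have base e′ ≠ e. Both e and e′ occur in the chain of y. Since o(x) is uncovered, (4) shows that e′ precedes e. If x belonged to V_{e′}, then e′ would also precede e in the chain of x, and (4) would make o(y) covered. So x ∉ V_{e′}, and hence x ∈ e′. Being covered, x is the earlier end of e′. This gives (a). ∎

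### 4.4 Records

Let x be uncovered, with predecessors p_1 and p_2. Put a = h(x) and b_j = h(p_j). A neighbour z of a in G is *served by j* if

- z = b_j and xp_j is an edge of H, or
- z lies in the component C of an ear on {p_j,x}.

It is served *cleanly* if the first alternative holds, or if the second holds with b_{3−j} ∉ C.

For each j ∈ {1,2}, some neighbour z_j of a is not served by j. If b_j = a, this is clear. Otherwise, if all neighbours were served by j, the ears would combine to a section.

If a, b_1, b_2 are distinct, then some neighbour z_3 of a is served cleanly by neither index. To see this, suppose that all neighbours are served cleanly. The components used are components of G − {a,b_1,b_2}. Together with a, they make up the component of G − {b_1,b_2} containing a. Choosing one ear for each and sending a to x gives an ear on {p_1,p_2} that covers x, a contradiction.

The *record* of x is

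R(x) = (a, κ_0; b_1, κ_1; b_2, κ_2; z_1, z_2, z_3),

where κ_0 = κ(x) and κ_j = κ(p_j). The entry z_3 is undefined unless a, b_1, b_2 are distinct.

### 4.5 The bound

An *abstract record* is any tuple of this form in which κ_1 ≠ κ_2, the defined z_j are neighbours of a, and z_3 is defined exactly when a, b_1, b_2 are distinct. Write R′ ≺ R if a ⇒-walk of length between 1 and n leads from the colour κ_0 of R′ to the colour κ_0 of R.

The vertices of F are the tuples (v,κ,R,i), where v is a position, κ is a colour, R is an abstract record and i ∈ {0,1,2}. If i = 0, we require v = a. If i ≥ 1, we require that v, a, b_i are distinct. Here and below, a, b_j, κ_j and z_j are the entries of R.

The vertex (v,κ,R,i) *accepts* (v′,κ′,R′,i′) if R′ ≺ R, or if some j ∈ {1,2} satisfies all of the following.

1. Either R′ = R and i′ ∈ {0,j}, or R′ ≠ R and (v′,κ′) = (b_j,κ_j).
2. If i ≥ 1, then j = i.
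3. If i = 0, then v′ ≠ z_j. If i = 0 and v′ = z_3, then v′ lies in a component of G − {a,b_j} that contains b_{3−j}.

Two vertices of F are adjacent if their positions are adjacent and they accept each other. The graph F depends only on G and can be computed in polynomial time.

**H maps to F.** Send x to (h(x),κ(x),R(o(x)),i). Here i = 0 if x is uncovered. Otherwise i specifies which predecessor of o(x) lies in the base of x.

Consider an edge xy and apply Lemma 12. In case (a), R(o(y)) ≺ R(o(x)). In case (b), the first alternative of condition 1 holds. In case (c), the second holds; the records differ because a nonempty predecessor walk of length less than L leads from o(x) to o(y). Condition 2 follows from the statements about bases. If x is uncovered, then h(y) is served by j, and condition 3 follows from the choice of z_j and z_3.

**F is section-free.** Suppose that F has a section. Its at most n records contain no ≺-cycle, since L > n². Choose a ≺-minimal record R among them. Vertices of the section with record R must then accept their neighbours through conditions 1–3.

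Suppose that a position carries (R,j) with j ≥ 1. By conditions 1 and 2, so does its whole component in G − {a,b_j}. This component is adjacent to both a and b_j. Hence a carries (R,0), and b_j carries colour κ_j and a record other than R.

In every case, then, a carries (R,0). If it accepts a neighbour with index j, then b_j carries colour κ_j and a record other than R, either directly by condition 1 or by the previous paragraph. By condition 3, it accepts z_1 with index 2 and z_2 with index 1. So this conclusion holds for both j.

Since κ_1 ≠ κ_2, the positions a, b_1, b_2 are distinct. Thus z_3 is defined, and it is accepted with some index j. By conditions 3 and 1, it carries (R,j), and its component in G − {a,b_j} contains b_{3−j}. So b_{3−j} carries the record R, a contradiction. ∎

## 5. Proof of Theorem 2(b)

We construct a test family for A and Ch_k using the template of Section 2. Let B ∈ Ch_k be section-free over A, with h injective on the distinguished elements.

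### Case 1: Γ(A) is not chordal

We double a cycle, as in [CD, FJL21]. Find a chordless cycle a_1,…,a_m with m ≥ 4. Give each a_i two labels (a_i,0) and (a_i,1), and give every other inner element one label. Admit a candidate if any two of its entries (a_i,ε) and (a_j,ε′) satisfy

ε ≠ ε′ if and only if {i,j} = {1,m}.

Going around the cycle shows that there is no section.

Consider the subgraph of Γ(B) induced by the elements over the cycle. Give an edge weight 1 if it lies over a_1a_m, and weight 0 otherwise. Every triangle lies over a vertex or an edge of the cycle, so it has even weight. By chordality, every cycle has even weight. The weights are therefore the differences mod 2 of a function ε on the vertices. This function gives the required map from B.

### Case 2: Γ(A) is chordal

A perfect elimination ordering gives an elimination forest of G = Γ(A) in which every σ_v ∪ {v} is a clique, and in which the parent of a non-root c is the lowest member of σ_c.

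Order B° so that predecessors in Γ(B) form cliques of size at most k. Apply Lemma 10 with L = 4. The *name* of x ∈ B° is (h(x),κ(x)). Within a clique, names are distinct, and ⇒ on their colours is the relation "later than".

Extend every lift by the inverse of h on distinguished elements. A clique Y ⊆ B° is *blocked at v* if it is the image of a lift of σ_v that has no extension over G_v preserving all facts that meet G_v. Let τ(Y) be one such v if there is one, and leave it undefined otherwise.

Let K_x consist of x and its predecessors. The label of x records the following, with elements of K_x replaced by their names:

- its own name;
- the substructure of B induced by K_x and the distinguished elements;
- the values of τ on the subsets of K_x.

This label has three properties.

1. Its own colour is related by ⇒ to the colour of each of its other names.
2. If τ(Y) = v, then the positions of Y are the members of σ_v, each occurring once.
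3. Suppose that τ(Y) = v and that the label has a name y with position v. Then one of two things happens. Either some fact of A that contains v, and has all inner elements in σ_v ∪ {v}, has no recorded lift on Y ∪ {y}. Or τ(Y′) is a child of v for some Y′ ⊆ Y ∪ {y}.

For property 3, suppose that all those facts lift. Since Y is blocked, there is a child c of v such that the subset Y′ over σ_c is blocked at c. Then σ_{τ(Y′)} = σ_c, so τ(Y′) is also a child of v.

An *abstract label* is any object of this form with at most k+1 names and properties 1–3. There are polynomially many. A label ℓ *refers to* ℓ′ if the following hold.

- The own name of ℓ′ is one of the other names of ℓ.
- Let S consist of that name and the names in ℓ to whose colours its colour is related by ⇒. Then ℓ′ contains all names in S, and the two labels record the same facts and the same values of τ on S.

The label of x ∈ B° refers to the labels of its predecessors.

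For each root v_0 of the forest, define a structure F_{v_0}. Its labels are the abstract labels with τ(∅) = v_0. Admit all candidates without labels. Admit any other candidate if, of any two distinct labels in it, one refers to the other, and one of its labels records the corresponding fact on their own names.

Also, for each fact f of A without inner elements, define F_f. It has one label per inner element and admits every candidate except f. It is section-free.

If such a fact f does not lift to the distinguished elements of B, then B → F_f. Otherwise ∅ is blocked at a root, and the labels above give B → F_{τ(∅)}.

It remains to show that F_{v_0} is section-free. Suppose that it has a section. On a nonempty clique K of G, the relation "refers to" is a tournament without directed triangles, since L = 4. So it is transitive. Call the label of its source the *source label* of K. It is the only label on K that contains the own names of all labels on K. If ∅ ≠ K′ ⊆ K, the source labels of K and K′ agree on the names of K′.

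Call v *bad* if the source label of σ_v ∪ {v} assigns the τ-value v to the names of σ_v. The root v_0 is bad. Let v be bad, and apply property 3.

Every fact mentioned there is recorded by the source label of its own inner elements, and hence by the source label of σ_v ∪ {v}. So the second alternative holds: that label assigns some child c of v to the names of σ_c. The source label of σ_c does the same, and therefore so does the source label of σ_c ∪ {c}. Thus c is bad.

Every bad vertex has a bad child, which is impossible in a finite forest. Lemma 5 now gives Theorem 2(b). ∎

## 6. Proof of Theorem 3

Suppose that B → q and q ↛ B. Then B fits every positive example for q. So every unique characterization of q within a class containing B has a negative example D with B → D. Also, C_n → D holds exactly when D has a closed directed walk of length n.

**(a)** We construct many vertices that are pairwise joined by walks of one fixed length. Naserasr, Sen and Sun [NSS] used this method for planar graphs of given odd girth. Here the construction must also map to the target cycle.

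Take the complete binary tree of height m. For each node s create vertices u_s and d_s, with u_s = d_s if s is a leaf. For each internal node s of height j, with left child ℓ and right child ℓ′, add:

- the arcs u_ℓ → u_s, u_{ℓ′} → u_s, d_s → d_ℓ and d_s → d_{ℓ′};
- a new directed path of length 2m − 2(j−1) from u_ℓ to d_{ℓ′}.

Call the resulting query B.

For s of height j, send u_s to j and d_s to −j modulo 2m. This extends along the new paths to a homomorphism B → C_{2m}.

Any closed directed walk would have to pass through a leaf. But a directed walk from a leaf to the next leaf it visits moves strictly from left to right. So B has no directed cycle, and C_{2m} ↛ B.

Replace each new path by one edge. The resulting graph has a tree decomposition of width three. For each internal s, use a main bag {u_s,d_s,u_ℓ,d_{ℓ′}}, adjacent to the bags {u_ℓ,d_ℓ,d_s} and {u_{ℓ′},d_{ℓ′},u_s}. Attach the main bags of ℓ and ℓ′, if they exist, to these two bags respectively. The graph I(B) is a subdivision of this graph, so B ∈ W_3.

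Any two leaves are joined, from left to right, by a directed path of length exactly 2m. A homomorphism from B to a negative example for C_{2m} is therefore injective on the 2^m leaves.

**(b)** For X ⊆ {1,…,t}², define a query B_X with vertices x_1,…,x_t and y_1,…,y_t. If (i,j) ∈ X, add the arc x_i → y_j. Otherwise add a path y_j → z_{ij} → x_i through a new vertex. Then |B_X| ≤ 5t² and B_X → C_3. Moreover C_3 ↛ B_X, because no pair (i,j) has both the arc and the path.

Let D be a negative example for C_3. If X ≠ X′, homomorphisms B_X → D and B_{X′} → D cannot agree on all the x_i and y_j. If they did, a pair in the symmetric difference of X and X′ would give a closed walk of length three in D.

So an example with M elements receives at most M^{2t} of the queries B_X. If the negative examples have T elements in total, then T^{2t} ≥ 2^{t²}, and hence T ≥ 2^{t/2}. ∎
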